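\documentclass[a4paper,twoside]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\innprod}[1]{\langle #1 \rangle}
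\newcommand{\ptimes}{\mathbin{\dot{\times}}}
\newcommand{\defn}[1]{\emph{#1}}

\begin{document}

\title[The character of the product monomial crystal]{An Elementary Proof of the Demazure Character Formula for the Product Monomial Crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gibson found a Demazure-type formula for the character of the product monomial crystal and of each of its truncations. His proof depends on the fact that this set of monomials is a crystal, which was established using Nakajima quiver varieties. We prove both the fact and the formula directly from the definitions, by replacing closure under the crystal operators with a stronger condition that is visibly inherited by products. The simply-laced hypothesis enters only through a computation in rank two, and we show that it can be dropped.
\end{abstract}

\maketitle

\tableofcontents

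\section{Introduction}

Let $G$ be a simply-laced reductive group over $\bbC$. To a finite multiset $\bR$ of parameters, Kamnitzer, Tingley, Webster, Weekes and Yacobi \cite{KTWWYa} attach the \emph{product monomial crystal} $\cM(\bR)$, formed by multiplying together fundamental crystals inside Nakajima's crystal of Laurent monomials. Its elements index the simple objects in category $\cO$ for truncated shifted Yangians \cite{KTWWYb}. Different products can give the same monomial, so even the size of $\cM(\bR)$ is not evident. The main theorem of Gibson's paper \cite{Gib} computes its character, by a recursion in Demazure operators over a family of subsets called truncations. Our purpose is to prove this formula (Theorem~\ref{thm:main} and Corollary~\ref{cor:whole}) directly from the definitions.

The proof in \cite{Gib} rests on the theorem that $\cM(\bR)$ is closed under the crystal operators. That theorem is proved in \cite[Section~7]{KTWWYa} by identifying $\cM(\bR)$ with the set of components of a graded quiver variety, and both papers record that they have no combinatorial proof. Gibson then verifies Kashiwara's string property for the truncations to obtain the recursion. To pass to the whole of $\cM(\bR)$, he shows that the truncations are Demazure crystals, using Kashiwara's theorem on the monomial crystal \cite{Kas03} and Joseph's decomposition theorem \cite{Jos}. We know of no other proof of the formula; the recent work \cite{KLLPW} on Bott--Samelson varieties takes it as an input.

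Our proof uses none of these results. A crystal operator acts on a monomial at one carefully chosen variable, and this choice behaves badly under multiplication. We therefore allow a monomial to be lowered at \emph{any} positive exponent and raised at \emph{any} negative exponent, and call a set \emph{saturated} if it is closed under these moves. A product of saturated sets is saturated, because a positive sum has a positive term. A short induction on pairs of Dynkin vertices shows that the fundamental crystals are saturated (Section~\ref{sec:analysis}); the only computation is with the three-element crystal of $\SL_3$. Saturation then gives the recursion in one step. For neighbouring truncations $X \subseteq X'$, both $X'$ and a shift of $X' \setminus X$ are saturated at the relevant vertex, so the Demazure operator fixes the character of $X'$ and kills that of $X' \setminus X$. The recursion needs no outside result, and the formula for $\ch \cM(\bR)$ needs only the standard relations among Demazure operators.

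The closest earlier work on closure under the crystal operators is by Alshuqayr and Nakashima, who proved it in types $A$ and $C$ from explicit lists of monomials \cite{AN18, AN25}. Several of our ideas come from the theory of $q$-characters. Generating monomials by repeated lowering, and examining the lowest variable of a monomial, go back to Frenkel and Mukhin \cite{FM}. Hernandez \cite{Her} used a reduction to rank two to show that a deformation of their algorithm never fails. The truncations, and the easy Lemma~\ref{lem:boundary}, are Gibson's.

The proof of the character formula ends with Section~\ref{sec:formula}. In Section~\ref{sec:demazure} we recover, by Gibson's own argument, the further statement that truncations are Demazure crystals. In Section~\ref{sec:other} we extend the formula to every generalised Cartan matrix with bipartite Dynkin diagram, which includes all finite types. We do not revisit the application to Schur modules in \cite[Section~6]{Gib}.

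\section{Background}

\subsection{Notation}

Write $P$ for the weight lattice, $\alpha_i$ and $\alpha_i^\vee$ ($i \in I$) for the simple roots and coroots, and $W = \innprod{s_i \mid i \in I}$ for the Weyl group. Enlarging $P$ if necessary, fix $\varpi_i \in P$ with $\innprod{\alpha_j^\vee, \varpi_i} = \delta_{ij}$. We write $i \sim j$ for adjacency in the Dynkin diagram, which as in \cite{Gib} is taken to be connected. Each vertex is given a parity, in such a way that neighbours have opposite parities. Except where $W$ is assumed finite, the arguments apply equally to simply-laced Kac--Moody root data with bipartite diagram.

Let $I \ptimes \bbZ$ be the set of pairs $(i, k)$ with $i$ and $k$ of equal parity. The point $(i,k)$ lies in \defn{column} $i$ and \defn{row} $k$, and larger $k$ means higher. A \defn{multiset} is a finitely supported function $\bR \colon I \ptimes \bbZ \to \bbN$, with values $\bR[i,k]$. Its weight is $\wt \bR = \sum \bR[i,k] \varpi_i$.

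\subsection{Characters and Demazure operators}

A finite set $X$ with a weight function $\wt \colon X \to P$ has \defn{character} $\ch X = \sum_{p \in X} e^{\wt p} \in \bbZ[P]$. The \defn{Demazure operator} $\pi_i$ on $\bbZ[P]$ is
\[
	\pi_i(g) = \frac{g - e^{-\alpha_i} s_i(g)}{1 - e^{-\alpha_i}}.
\]
Since $e^{-\alpha_i} s_i(e^{-\varpi_i}) = e^{-\varpi_i}$, we have
\begin{equation} \label{eq:pi}
	\pi_i(g) = g \quad \text{and} \quad \pi_i(e^{-\varpi_i} g) = 0 \qquad \text{whenever } s_i(g) = g.
\end{equation}
The $\pi_i$ are idempotent and satisfy the braid relations \cite{Dem}. Hence they define operators $\pi_w$ for $w \in W$, and $\pi_i \pi_w$ equals $\pi_{s_i w}$ if $s_i w > w$ and $\pi_w$ otherwise.

\section{Monomial crystals}

\subsection{The Nakajima monomial crystal} \label{sec:nakajima}

A \defn{monomial} $p$ consists of a weight $\wt p \in P$ and a finitely supported family of integer \defn{exponents} $p[i,k]$, for $(i,k) \in I \ptimes \bbZ$, such that $\sum_k p[i,k] = \innprod{\alpha_i^\vee, \wt p}$ for each $i$. Monomials are multiplied by adding weights and exponents, and form an abelian group $\cM$. Let $y_{i,k}$ be the monomial of weight $\varpi_i$ whose only nonzero exponent is a $1$ at $(i,k)$. Let $z_{i,k}$ be the monomial of weight $\alpha_i$ with the same exponents as
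\[
	y_{i,k} \, y_{i,k+2} \prod_{j \sim i} y_{j,k+1}^{-1}.
\]

The crystal operators \cite{Nak, Kas03} are defined as follows. For $(i,k) \in I \ptimes \bbZ$ put
\[
	\varepsilon_i^k(p) = -\sum_{l \leq k} p[i,l], \qquad \varphi_i^k(p) = \sum_{l \geq k} p[i,l],
\]
and let $\varepsilon_i(p), \varphi_i(p) \geq 0$ be the maxima over $k$. If $\varepsilon_i(p) > 0$, then $e_i p = p z_{i,k}$ for the smallest $k$ maximising $\varepsilon_i^k(p)$. If $\varphi_i(p) > 0$, then $f_i p = p z_{i,k}^{-1}$ for the largest $k$ maximising $\varphi_i^{k+2}(p)$. Otherwise the operators give $0$. A \defn{subcrystal} is a subset $X$ such that every $e_i$ and $f_i$ maps $X$ into $X \sqcup \{0\}$.

We recall the usual check that these operators arrange $\cM$ into strings. Since $\varphi_i^{k+2}(p) - \varepsilon_i^k(p) = \innprod{\alpha_i^\vee, \wt p}$ for all $k$, the operator $f_i$ uses the largest $k$ maximising $\varepsilon_i^k$. It adds $0$, $1$ or $2$ to $\varepsilon_i^l$ according as $l < k$, $l = k$ or $l > k$. So it increases $\varepsilon_i$ by one, decreases $\varphi_i$ by one, and is undone by $e_i$. Symmetrically, $e_i$ is undone by $f_i$. Thus $\cM$ is partitioned into finite \defn{$i$-strings} $\{u, f_i u, f_i^2 u, \ldots\}$, where the \defn{top} $u$ has $\varepsilon_i(u) = 0$ and the weights run from $\wt u$ to $s_i(\wt u)$ in steps of $-\alpha_i$. In particular, the character of an $i$-string is $s_i$-invariant.

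\subsection{The product monomial crystal}

For $X, Y \subseteq \cM$ write $X \cdot Y = \{pq \mid p \in X, q \in Y\}$.

\begin{Definition}
	The \defn{fundamental subcrystal} $\cM(i,c)^n$ is the smallest subcrystal containing $y_{i,c}^n$. The \defn{product monomial crystal} of a multiset $\bR$ is the set
	\[
		\cM(\bR) = \prod_{(i,c)} \cM(i,c)^{\bR[i,c]}.
	\]
\end{Definition}

Put $y_\bR = \prod y_{i,c}^{\bR[i,c]}$ and $z_\bS = \prod z_{i,k}^{\bS[i,k]}$. The $z_{i,k}$ are independent in $\cM$, because $z_{i,k}$ has exponent $1$ at $(i,k)$ and its other nonzero exponents lie in higher rows. So if $p = y_\bR z_\bS^{-1}$, then $\bS$ is determined by $p$ and $\bR$. We call $\bS$ the \defn{label} of $p$, and $\sum \bS[i,k]$ its \defn{depth}. The exponents of $p$ are
\begin{equation} \label{eq:exponent}
	p[i,k] = \bR[i,k] - \bS[i,k] - \bS[i,k-2] + \sum_{j \sim i} \bS[j,k-1].
\end{equation}

\section{Saturation of the product monomial crystal} \label{sec:analysis}

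In this section we prove that $\cM(\bR)$ is closed under a family of moves that includes the crystal operators.

\subsection{Moves and saturated sets}

\begin{Definition}
	The \defn{moves in column $i$} are
	\begin{align*}
		p &\longmapsto p z_{i,k}^{-1}, && \text{allowed if } p[i,k+2] > 0 && \text{(\defn{lowering})}, \\
		p &\longmapsto p z_{i,k}, && \text{allowed if } p[i,k] < 0 && \text{(\defn{raising})}.
	\end{align*}
	Let $K \subseteq I$. A subset of $\cM$ is \defn{$K$-saturated} if it is closed under the allowed moves in the columns of $K$. A monomial is \defn{$K$-dominant} if it has no negative exponent in these columns. We write $\cN_K(q)$ for the set of monomials obtainable from $q$ by zero or more allowed lowering moves in these columns. When $K = I$ we omit it.
\end{Definition}

\begin{Lemma} \label{lem:basic}
	A $K$-saturated set is a union of $i$-strings for each $i \in K$. A product of $K$-saturated sets is $K$-saturated.
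\end{Lemma}
\begin{proof}
	If $e_i p = p z_{i,k}$, then $\varepsilon_i^k(p) > \varepsilon_i^{k-2}(p)$, so $p[i,k] < 0$. If $f_i p = p z_{i,k}^{-1}$, then $\varphi_i^{k+2}(p) > \varphi_i^{k+4}(p)$, so $p[i,k+2] > 0$. Thus $e_i$ and $f_i$ act by allowed moves.

	If an exponent of $pq$ is positive, then so is the same exponent of $p$ or of $q$, and likewise for negative exponents. A move allowed on $pq$ can therefore be made on one of the two factors.
\end{proof}

\subsection{Reduction to two columns}

We show that if one starts from a dominant monomial, closure under lowering implies closure under raising. We begin with at most two columns.

\begin{Lemma} \label{lem:rank-two}
	If $|K| \leq 2$ and $q$ is $K$-dominant, then $\cN_K(q)$ is $K$-saturated.
\end{Lemma}
\begin{proof}
	For $i \in K$ let $C(i,c) = \cN_K(y_{i,c})$. Showing only the columns of $K$, this set is
	\[
		y_{i,c} \longrightarrow y_{j,c-1} \, y_{i,c-2}^{-1} \longrightarrow y_{j,c-3}^{-1}
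		\qquad \text{or} \qquad
		y_{i,c} \longrightarrow y_{i,c-2}^{-1},
	\]
	according as $i$ has a neighbour $j \in K$ or not. The arrows are the allowed lowering moves, and the allowed raising moves are their reverses. So $C(i,c)$ is $K$-saturated.

	Write $q = q_0 \, y_{i_1,c_1} \cdots y_{i_n,c_n}$, where $i_t \in K$, $c_1 \leq \cdots \leq c_n$, and the exponents of $q_0$ vanish in the columns of $K$. By Lemma~\ref{lem:basic} the set
	\begin{equation} \label{eq:X}
		X = q_0 \cdot C(i_1,c_1) \cdots C(i_n,c_n)
	\end{equation}
	is $K$-saturated, so it contains $\cN_K(q)$. Conversely, we reach any element of $X$ from $q$ by lowering the first factor as far as required, then the second, and so on. A move on factor $t$ needs a positive exponent in row $c_t$ or $c_t - 1$, to which that factor contributes $1$. Earlier factors have negative exponents only in rows $\leq c_t - 2$, and later factors have none, so the move is allowed. Hence $\cN_K(q) = X$.
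\end{proof}

\begin{Lemma} \label{lem:key}
	For every multiset $\bR$, the set $N = \cN(y_\bR)$ is saturated.
\end{Lemma}
\begin{proof}
	We must show that if $p \in N$ and $p[i,k] < 0$, then $p z_{i,k} \in N$. We use induction on the depth of $p$. As $p \neq y_\bR$, it arises from an element of $N$ by a lowering move in some column $j$. Put $K = \{i,j\}$, and choose $q \in N$ of least depth such that $p \in \cN_K(q)$. Then $q$ has smaller depth than $p$.

	Suppose that $q$ has a negative exponent in a column $h \in K$. Take the highest one, so that $q[h,l] < 0 \leq q[h,l+2]$. By induction $q' = q z_{h,l}$ lies in $N$. Since $q'[h,l+2] > 0$, the lowering move $q' \mapsto q$ is allowed, which contradicts the choice of $q$. So $q$ is $K$-dominant, and Lemma~\ref{lem:rank-two} gives $p z_{i,k} \in \cN_K(q) \subseteq N$.
\end{proof}

\begin{Theorem} \label{thm:saturated}
	We have $\cM(i,c)^n = \cN(y_{i,c}^n)$. Consequently, every element of $\cM(\bR)$ has the form $y_\bR z_\bS^{-1}$ for a multiset $\bS$, and $\cM(\bR)$ is saturated. In particular it is a subcrystal.
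\end{Theorem}
\begin{proof}
	By Lemmas~\ref{lem:key} and~\ref{lem:basic}, $N = \cN(y_{i,c}^n)$ is a subcrystal. Let $p \in N$ have nonempty label $\bS$. The first lowering move from $y_{i,c}^n$ is forced, so
	\begin{equation} \label{eq:first-move}
		\bS[i,c-2] > 0.
	\end{equation}
	Let $(j,k)$ be a point in the lowest row of $\Supp \bS$. Then $k < c$, so \eqref{eq:exponent} gives $\varepsilon_j^k(p) = \bS[j,k] > 0$. Thus $e_j p$ is an element of $N$ of smaller depth. Repeating, we join $p$ to $y_{i,c}^n$ by crystal operators, so $N = \cM(i,c)^n$. The remaining claims follow by taking products and applying Lemma~\ref{lem:basic}.
\end{proof}

\begin{Remark}
	The $n$-fold product of $\cM(i,c)^1$ is also saturated, and its nonempty labels satisfy \eqref{eq:first-move}. The same argument shows that it equals $\cM(i,c)^n$, so the two readings of this notation agree.
\end{Remark}

\section{Truncations and their characters} \label{sec:truncations}

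In this section we compare neighbouring truncations, and deduce the character formula.

\subsection{Truncations by upward-closed sets}

A set $J \subseteq I \ptimes \bbZ$ is \defn{upward-closed} if $(i,k) \in J$ implies $(i,k+2) \in J$ and $(j,k+1) \in J$ for all $j \sim i$. We exclude $J = \varnothing$ and $J = I \ptimes \bbZ$, for which the rules below say nothing. As the diagram is connected, each column of $J$ then has a lowest point. These points form the \defn{boundary} $\partial J$.

\begin{Definition}[{\cite[Definition~5.1]{Gib}}]
	For an upward-closed set $J \supseteq \Supp \bR$, the \defn{truncation} of $\cM(\bR)$ by $J$ is
	\[
		\cM(\bR,J) = \{ y_\bR z_\bS^{-1} \in \cM(\bR) \mid \Supp \bS \subseteq J \}.
	\]
\end{Definition}

Throughout this section, $J$ is an upward-closed set containing $\Supp \bR$.

\begin{Lemma} \label{lem:boundary}
	If $\Supp \bQ \subseteq \partial J$, then $\cM(\bR + \bQ, J) = y_\bQ \cdot \cM(\bR,J)$.
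\end{Lemma}
\begin{proof}
	Labels are nonnegative and add under multiplication, so a truncation is the product of the truncations of its fundamental factors. If $(i,c) \in \partial J$, then by \eqref{eq:first-move} the truncation of $\cM(i,c)^n$ is $\{y_{i,c}^n\}$.
\end{proof}

\begin{Lemma} \label{lem:step}
	Suppose that $J' = J \sqcup \{(i,k)\}$ is upward-closed, and put $X = \cM(\bR,J)$ and $X' = \cM(\bR,J')$. Then $X'$ and $y_{i,k} \cdot (X' \setminus X)$ are both $\{i\}$-saturated. The top of each $i$-string in $X'$ lies in $X$.
\end{Lemma}
\begin{proof}
	Since $J$ is upward-closed and omits $(i,k)$, the set $J'$ has no point below row $k$ in column $i$ or in a neighbouring column. Also $\bR[i,k] = 0$. For $p \in X'$ with label $\bS$, formula \eqref{eq:exponent} therefore gives
	\begin{equation} \label{eq:bottom}
		p[i,k] = -\bS[i,k], \qquad p[i,l] = 0 \quad \text{for } l < k.
	\end{equation}

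	For $d = 0, 1$ let $X_d$ be the set of $p \in X'$ with $\bS[i,k] \geq d$, so that $X_0 = X'$ and $X_1 = X' \setminus X$. Let $p \in X_d$. The exponent of $y_{i,k}^d \, p$ at $(i,k)$ is $d - \bS[i,k] \leq 0$, and its other exponents are those of $p$. So a move in column $i$ that is allowed on $y_{i,k}^d \, p$ is allowed on $p$, and by Theorem~\ref{thm:saturated} it takes $p$ into $\cM(\bR)$. If it is a lowering move, then by \eqref{eq:bottom} it adds to $\bS$ a point $(i,l)$ with $l \geq k$, which lies in $J'$. If it is a raising move, it removes a point from $\bS$, and this point can be $(i,k)$ only if $\bS[i,k] > d$. In both cases it takes $p$ into $X_d$. Hence $y_{i,k}^d \cdot X_d$ is $\{i\}$-saturated.

	Finally, if $p \in X' \setminus X$ then $\varepsilon_i^k(p) > 0$ by \eqref{eq:bottom}, so $p$ is not the top of its $i$-string.
\end{proof}

\begin{Example}
	Let $G = \SL_2$, with its vertex even and omitted from the notation. Take $\bR = \{2, 4\}$, $J = \{2, 4, 6, \ldots\}$ and $J' = J \sqcup \{0\}$. Then
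	\[
		X = \{y_2 y_4, \ 1\}, \qquad X' = \{y_2 y_4, \ y_0^{-1} y_4, \ y_0^{-1} y_2^{-1}\} \sqcup \{1\}.
	\]
	Here $X'$ consists of two strings, and $y_0 \cdot (X' \setminus X) = \{y_4, y_2^{-1}\}$ is a single string.
\end{Example}

\subsection{The character formula} \label{sec:formula}

\begin{Theorem}[{\cite[Theorem~5.9]{Gib}}] \label{thm:main}
	Every truncation is finite, and its character is determined by the following rules.
	\begin{enumerate}
		\item $\ch \cM(\varnothing, J) = 1$.
		\item If $\Supp \bQ \subseteq \partial J$, then $\ch \cM(\bR + \bQ, J) = e^{\wt \bQ} \ch \cM(\bR,J)$.
		\item If $J' = J \sqcup \{(i,k)\}$ is upward-closed, then $\ch \cM(\bR,J') = \pi_i \ch \cM(\bR,J)$.
	\end{enumerate}
\end{Theorem}
\begin{proof}
	A point $x$ in the lowest row of $J$ lies in $\partial J$, and $J \setminus \{x\}$ is upward-closed. So we may remove all copies of $x$ from $\bR$ as in (2), and then remove $x$ from $J$ as in (3). Rows are finite, so after finitely many repetitions $\bR$ is empty. Thus every truncation is built from $\{1\}$ by the steps of Lemmas~\ref{lem:boundary} and~\ref{lem:step}. Both steps preserve finiteness, the second because $X'$ is a union of finite strings with tops in $X$.

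	Rule (1) holds because $\cM(\varnothing) = \{1\}$, and rule (2) follows from Lemma~\ref{lem:boundary}. For rule (3), take $X$ and $X'$ as in Lemma~\ref{lem:step} and put $Y = y_{i,k} \cdot (X' \setminus X)$, so that
	\[
		\ch X = \ch X' - e^{-\varpi_i} \ch Y.
	\]
	Both $X'$ and $Y$ are unions of $i$-strings, so their characters are $s_i$-invariant. By \eqref{eq:pi}, $\pi_i \ch X = \ch X'$.
\end{proof}

\begin{Corollary}[{\cite[Corollary~5.14]{Gib}}] \label{cor:whole}
	Suppose that $W$ is finite, with longest element $w_\circ$. Then $\cM(\bR)$ is finite, and $\ch \cM(\bR) = \pi_{w_\circ} \ch \cM(\bR,J)$.
\end{Corollary}
\begin{proof}
	Put $J_0 = J$, and form $J_t$ by adding to $J_{t-1}$ a highest point $(i_t,k_t)$ of its complement. The $J_t$ are upward-closed and exhaust $I \ptimes \bbZ$, so each vertex occurs infinitely often among the $i_t$. By rule (3),
	\[
		\ch \cM(\bR,J_t) = \pi_{i_t} \cdots \pi_{i_1} \ch \cM(\bR,J) = \pi_{w_t} \ch \cM(\bR,J)
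	\]
	for a weakly increasing sequence $w_t \in W$. Its eventual value $w$ satisfies $s_i w < w$ for all $i$, so $w = w_\circ$. The increasing finite sets $\cM(\bR,J_t)$ therefore have eventually constant size, and so are eventually equal to their union $\cM(\bR)$.
\end{proof}

\subsection{Demazure crystals} \label{sec:demazure}

The character formula is now proved. For completeness we explain how Gibson's structural theorem follows, by the argument of \cite[Section~5.3]{Gib}. Assume that $W$ is finite.

Let $\cB(\lambda)$ be the crystal of the irreducible module of highest weight $\lambda$, with highest element $b_\lambda$. For a subset $X$ of a crystal, let $\fD_i X$ be the set of nonzero $f_i^n x$ with $x \in X$ and $n \geq 0$. The Demazure crystal $\cB_w(\lambda)$ is $\fD_{i_1} \cdots \fD_{i_r} \{b_\lambda\}$, for any reduced word $(i_1, \ldots, i_r)$ of $w$. Call a subset $X$ of a disjoint union of crystals $\cB(\lambda)$ \defn{Demazure} if each of its nonempty intersections with a component is some $\cB_w(\lambda)$. If $X$ is closed under the $e_i$, this property depends only on the restrictions of $\wt$ and the $e_i$ to $X$, because an element of $\cB(\lambda)$ is determined by a sequence of raising operators taking it to $b_\lambda$. We quote three results, which are used only here.
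\begin{enumerate}
	\item[(a)] Each component of $\cM$ is isomorphic to some $\cB(\lambda)$ \cite{Kas03}.
	\item[(b)] If $X$ is Demazure, then it is closed under the $e_i$, and each $\fD_i X$ is Demazure \cite[Proposition~3.2.3]{Kas93}.
	\item[(c)] If $X$ is Demazure and $\mu$ is dominant, then $b_\mu \otimes X$ is Demazure \cite{Jos, LLM}. Here $e_i(b_\mu \otimes x)$ is $b_\mu \otimes e_i x$ if $\varepsilon_i(x) > \innprod{\alpha_i^\vee, \mu}$, and $0$ otherwise.
\end{enumerate}

\begin{Theorem}[{\cite[Theorem~5.12]{Gib}}]
	Every truncation is a Demazure subset of $\cM$.
\end{Theorem}
\begin{proof}
	The set $\{1\}$ is Demazure, so it suffices to consider the two steps that build a truncation. Lemma~\ref{lem:step} shows that $X' = \fD_i X$, so (b) covers that step.

	For the step of Lemma~\ref{lem:boundary}, let $\mu = \wt \bQ$, $p \in \cM(\bR,J)$ and $(i,k) \in \partial J$. The exponents of $p$ vanish outside $J$. Hence $\varepsilon_i^l(y_\bQ p) = \varepsilon_i^l(p) = 0$ for $l < k$, while $\varepsilon_i^l(y_\bQ p) = \varepsilon_i^l(p) - \innprod{\alpha_i^\vee, \mu}$ for $l \geq k$. So $e_i(y_\bQ p)$ is $y_\bQ \, e_i p$ if $\varepsilon_i(p) > \innprod{\alpha_i^\vee, \mu}$, and $0$ otherwise. The bijection $y_\bQ p \mapsto b_\mu \otimes p$ thus preserves weights and commutes with the $e_i$, and (c) applies.
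\end{proof}

\section{The product monomial crystal in other types} \label{sec:other}

We now allow $a_{ij} = \innprod{\alpha_i^\vee, \alpha_j}$ to be any generalised Cartan matrix with connected bipartite diagram. Following \cite{Kas03}, we give $z_{i,k}$ the exponents of $y_{i,k} \, y_{i,k+2} \prod_{j \sim i} y_{j,k+1}^{a_{ji}}$. The term $\bS[j,k-1]$ in \eqref{eq:exponent} then acquires the coefficient $-a_{ij}$. The values of these coefficients were used only in Lemma~\ref{lem:rank-two}. We replace the chains $C(i,c)$ in its proof by sets cut out by the rank-two inequalities of Nakashima and Zelevinsky \cite{NZ}.

\begin{Lemma} \label{lem:chains}
	Let $K = \{i,j\}$ with $i \sim j$. There is a $K$-saturated set $C(i,c)$ containing $y_{i,c}$, whose elements have the form $y_{i,c} z_\bS^{-1}$ with $\bS$ supported in the columns of $K$ and below row $c$.
\end{Lemma}
\begin{proof}
	Let $x_t$ be the unique point of row $c-1-t$ in the columns of $K$, so that $x_{-1} = (i,c)$. Put $b_t = -a_{ij}$ for odd $t$ and $b_t = -a_{ji}$ for even $t$. Define $d_0 = 0$, $d_1 = 1$ and $d_{t+2} = b_t d_{t+1} - d_t$. Let $m$ be $3$, $4$, $6$ or $\infty$ according as $a_{ij} a_{ji}$ is $1$, $2$, $3$ or at least $4$. Up to a positive factor, $d_t$ is the Chebyshev value $U_{t-1}(\sqrt{a_{ij} a_{ji}}/2)$. So $d_t > 0$ for $0 < t < m$, and $d_m = 0$ if $m$ is finite.

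	Let $C(i,c)$ consist of those $p = y_{i,c} z_\bS^{-1}$, with $\bS$ supported on $\{x_t \mid 0 < t < m\}$, for which the ratios $\sigma_t = \bS[x_t]/d_t$ satisfy
	\[
		1 \geq \sigma_1 \geq \sigma_2 \geq \cdots \geq 0.
	\]
	Set $\sigma_0 = 1$, and $\sigma_m = 0$ if $m$ is finite. For $0 < t < m$ put
	\[
		u_t = d_t(\sigma_{t-1} - \sigma_t) \geq 0, \qquad v_t = d_t(\sigma_t - \sigma_{t+1}) \geq 0,
	\]
	and put $u_t = v_t = 0$ for all other $t$. Thus $\bS[x_t]$ may be increased by up to $u_t$, or decreased by up to $v_t$, without violating the inequalities. The recurrence for $d_t$ gives, for every $t \in \bbZ$,
	\[
		p[x_t] = \delta_{t,-1} - \bS[x_t] + b_t \bS[x_{t+1}] - \bS[x_{t+2}] = u_{t+2} - v_t.
	\]
	If $p[x_t] > 0$ then $u_{t+2} \geq 1$, so the lowering move, which adds $x_{t+2}$ to $\bS$, stays in $C(i,c)$. If $p[x_t] < 0$ then $v_t \geq 1$, so the raising move, which removes $x_t$, also stays in $C(i,c)$.
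\end{proof}

\begin{Theorem}
	Theorem~\ref{thm:saturated} and Theorem~\ref{thm:main} hold for every generalised Cartan matrix with connected bipartite diagram. Corollary~\ref{cor:whole} holds in every finite type.
\end{Theorem}
\begin{proof}
	Only Lemma~\ref{lem:rank-two} for two adjacent vertices needs a new proof. Form $X$ as in \eqref{eq:X}, using the sets of Lemma~\ref{lem:chains}. It is $K$-saturated and contains $\cN_K(q)$. We show that each $p = q z_\bS^{-1} \in X$ lies in $\cN_K(q)$, by induction on the size of $\bS$. For $p \neq q$ it suffices to find $(h,l)$ with $h \in K$, $p z_{h,l} \in X$ and $p[h,l+2] \geq 0$, since the lowering move $p z_{h,l} \mapsto p$ is then allowed.

	If $p$ is not $K$-dominant, take $(h,l)$ to be the position of the highest negative exponent in the columns of $K$. If $p$ is $K$-dominant, factorise it as in \eqref{eq:X}, choose a factor with nonempty label, and let $(h,l)$ be the lowest point of that label. The factor has a negative exponent at $(h,l)$, and raising it there shows that $p z_{h,l} \in X$.
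\end{proof}

\end{document}
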